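\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Products with an elliptic curve]{Unramified classes on a product with an elliptic curve: a topological proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene (2018) deduced from results of Gabber (2002) that a cohomology class modulo $\ell$ which is nonzero at the generic point of a smooth projective complex variety yields a nonzero unramified class on its product with a suitable elliptic curve. We prove this directly, by evaluating on the product of a singular cycle and a small circle. No isogeny, residue map or specialization theorem is needed. The same argument gives the application to the integral Hodge conjecture without algebraic $K$-theory.

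\medskip
\noindent\textsc{R\'esum\'e.} On donne une preuve directe d'un th\'eor\`eme de Colliot-Th\'el\`ene (2018) sur les classes non ramifi\'ees d'un produit par une courbe elliptique, en \'evaluant ces classes sur le produit d'un cycle singulier et d'un petit cercle. Le m\^eme argument fournit, sans $K$-th\'eorie, l'application \`a la conjecture de Hodge enti\`ere.
\end{abstract}

\maketitle

Cohomology with torsion coefficients is \'etale, and cohomology with coefficients in $\Z$ is singular. For a prime $\ell$, we identify $\mu_\ell$ with $\Z/\ell$ by choosing a root of unity. Section~1 uses three textbook facts about a smooth connected complex variety $Y$.
\begin{enumerate}
\item[(i)] The group $H^i(\C(Y),\Z/\ell)$ is the direct limit of the groups $H^i(V,\Z/\ell)$, for $V\subset Y$ nonempty and Zariski open \cite[III.1.16]{M}.
\item[(ii)] The group $H^i(Y,\Z/\ell)$ agrees with singular cohomology, compatibly with pull-backs and cup products \cite[III.3.12]{M}. It is thus dual to $H_i(Y(\C),\Z/\ell)$.
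\item[(iii)] If $Y=Y_0\times_k\C$ with $k\subset\C$ algebraically closed, then the map $H^i(Y_0,\Z/\ell)\to H^i(Y,\Z/\ell)$ is bijective \cite[VI.4.3]{M}.
\end{enumerate}
About the unramified subgroup $H^i_{nr}(\C(Y),\Z/\ell)$ of $H^i(\C(Y),\Z/\ell)$, we only need to know that it contains the image of $H^i(Y,\Z/\ell)$ when $Y$ is projective.

\section{Unramified classes in arbitrary degree}

Assertions (a) and (b) below make up \cite[Th\'eor\`eme 1.1]{CT}.

\begin{theo}\label{main}
Let $X$ be a smooth connected projective complex variety and $\ell$ a prime. Let $\alpha\in H^i(X,\Z/\ell)$ have nonzero image in $H^i(\C(X),\Z/\ell)$. Suppose that $X$ can be defined over a subfield $k_0\subset\C$, and let $E/\C$ be an elliptic curve whose $j$-invariant is transcendental over $k_0$.

Then there is a class $\beta\in H^1(E,\mu_\ell)$ such that $\alpha\cup\beta$ has nonzero image in $H^{i+1}(\C(X\times E),\mu_\ell)$, and hence $H^{i+1}_{nr}(\C(X\times E),\mu_\ell)\neq0$. In particular, this conclusion holds:

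\textup{(a)} for some elliptic curve $E$, whatever $X$ is;

\textup{(b)} for every elliptic curve $E$ with transcendental $j$-invariant, if $X$ can be defined over a number field.
\end{theo}

\begin{proof}
One obtains (a) by taking $k_0$ finitely generated, hence countable, and (b) by taking for $k_0$ a number field. It remains to find $\beta$.

For $t\in\C\setminus\{0,1\}$, let $E_t$ be the elliptic curve with affine part
$$E_t^\circ:\quad y^2=x(x-1)(x-t).$$
Write $E\simeq E_\lambda$. Since $j(E)\in\Q(\lambda)$, the number $\lambda$ is transcendental over $k_0$. Complete it to a transcendence basis $\{\lambda\}\sqcup S$ of $\C/k_0$, and let $k$ be the algebraic closure of $k_0(S)$ in $\C$. Then $\lambda$ is transcendental over $k$, and $\C$ is an algebraic closure of $k(\lambda)$. Write $X=X_0\times_k\C$. Choose a nonempty affine open subset $\Spec A$ of $X_0$, and let $U\subset X$ be its extension to $\C$.

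Suppose that every class $\alpha\cup\beta$ vanishes at the generic point of $X\times E_\lambda$. There are finitely many $\beta$. By (i), these classes therefore all vanish on one open subset $\{g\neq0\}$ of $U\times E_\lambda^\circ$, where $g$ is a nonzero element of the domain $\C[U\times E_\lambda^\circ]$. This domain is algebraic over its subring $A[x,\lambda]$. So $g$ divides a nonzero element of that subring, namely the constant term of an equation of least degree for $g$. Write this element as $\lambda^rf(x,\lambda)$, with
$$f\in A[x,T],\qquad f(x,0)\neq0.$$
We regard $f$ as a function $f(u,x,t)$ on $U(\C)\times\C^2$. Let $W_t\subset U\times E_t^\circ$ be the Zariski open set where $f(u,x,t)\ne0$. The following statement then holds for $t=\lambda$:
\begin{equation}\tag{$*_t$}
(\alpha\cup\beta)|_{W_t}=0\quad\text{for all }\beta\in H^1(E_t,\Z/\ell).
\end{equation}

\emph{It also holds for $t=\lambda/n$, for every integer $n\geq1$.} Indeed, the $k$-automorphism $\lambda\mapsto\lambda/n$ of $k(\lambda)$ extends to an automorphism $\sigma$ of $\C$. Since $X$, $U$ and $f$ are defined over $k$, base change by $\sigma$ gives isomorphisms of schemes
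$$X\to X,\qquad E_{\lambda/n}\to E_\lambda,\qquad W_{\lambda/n}\to W_\lambda,$$
compatible with the projections. They induce isomorphisms in \'etale cohomology. The first one fixes $\alpha$, because $\alpha$ comes from $X_0$ by (iii). Thus $(*_\lambda)$ implies $(*_{\lambda/n})$.

\emph{But $(*_t)$ is false for all sufficiently small $t\neq0$.} To see this, write
$$f(u,x,0)=x^m\bigl(a(u)+x\,h(u,x)\bigr),\qquad 0\neq a\in A,\quad h\in A[x].$$
By hypothesis, $\alpha$ is nonzero on the open subset $\{a\neq0\}$ of $U$. By (ii), this subset contains a singular $i$-cycle $z$, with coefficients in $\Z/\ell$, such that $\langle\alpha,z\rangle\neq0$. The support $K$ of $z$ is compact. We can therefore fix $0<\varepsilon<1$ such that $|x\,h(u,x)|<|a(u)|$ on
$$K\times\{|x|=\varepsilon\}.$$
Then $f(u,x,0)$ has no zero on this compact set. Neither has $f(u,x,t)$ if $t$ is small enough. Take any such $t$ with $0<|t|<\varepsilon$.

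The double cover $x:E_t\to\mathbf P^1$ is branched at $0,t,1,\infty$. The circle $|x|=\varepsilon$ encloses exactly two of these points, so it lifts to a loop $\gamma$ in $E_t^\circ(\C)$. Join $t$ to $1$ by a simple arc in $\C\setminus\{0\}$ which crosses the circle once, transversally. The inverse image of this arc is a loop which crosses $\gamma$ exactly once. Intersection with it defines a class $\beta\in H^1(E_t,\Z/\ell)$ with $\langle\beta,\gamma\rangle=\pm1$. By the choice of $\varepsilon$ and $t$, the cycle $z\times\gamma$ lies in $W_t(\C)$, and
$$\langle\alpha\cup\beta,\,z\times\gamma\rangle=\pm\langle\alpha,z\rangle\neq0.$$
So $(*_t)$ is false. Taking $t=\lambda/n$ with $n$ large gives a contradiction.
\end{proof}

\section{Degree 3 and the integral Hodge conjecture}

\begin{prop}\label{hodge}
Let $X$ be a smooth connected projective complex variety which can be defined over $k_0\subset\C$. Let $E/\C$ be an elliptic curve whose $j$-invariant is transcendental over $k_0$.

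\textup{(a)} If $\Br(X)\neq0$, then $H^3_{nr}(\C(X\times E),\Q/\Z)\neq0$.

\textup{(b)} If $H^3(X,\Z)_{tors}\neq0$, then $H^4(X\times E,\Z)$ contains a torsion class which is not algebraic. The integral Hodge conjecture thus fails in codimension $2$ on $X\times E$.
\end{prop}

\begin{proof}
For (a) we follow \cite{CT}. An element of prime order $\ell$ in $\Br(X)$ lifts to a class $\alpha\in H^2(X,\mu_\ell)$. This class is nonzero at the generic point, since $\Br(X)$ injects into $\Br(\C(X))$ \cite[II, Cor.~1.10]{Gr}. Now apply Theorem~\ref{main}, together with the injectivity of $H^3(L,\Z/\ell)\to H^3(L,\Q/\Z)$ for a field $L\supset\C$, which follows from the Merkurjev--Suslin theorem \cite{MS}.

For (b) we do not use (a), but repeat the proof of Theorem~\ref{main} in codimension $2$, with the same $\lambda$, $k$ and $X_0$. Put $d=\dim X$. Choose a prime $\ell$ and a torsion class $\tau\in H^3(X,\Z)$ which is not divisible by $\ell$. Its reduction $\alpha\in H^3(X,\Z/\ell)$ is nonzero. It stays nonzero on $X\setminus D$ for every closed subset $D$ of codimension at least $2$, because $H^3_D(X,\Z/\ell)=0$ \cite[VI.9.1]{M}.

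Let $b_1,b_2$ be a basis of $H^1(E_\lambda,\Z)$, and suppose that both torsion classes $\tau\cup b_1$ and $\tau\cup b_2$ are algebraic. Then all classes $\alpha\cup\beta$ vanish on the complement in $X\times E_\lambda^\circ$ of a closed subset $Z$ of dimension at most $d-1$. The projection to $X_0$, the function $x$ and the constant $t$ define a morphism of $k$-schemes
$$\pi_t:X\times E_t^\circ\longrightarrow X_0\times_k\Spec k[x,T].$$
Let $F_0$ be the closure of $\pi_\lambda(Z)$. As $\C/k$ has transcendence degree $1$, we have $\dim F_0\leq d$. Let $W_t$ now be the complement of $\pi_t^{-1}(F_0)$. Then $(*_\lambda)$ holds. Since $F_0$ is defined over $k$, conjugation gives $(*_{\lambda/n})$ for all $n\geq 1$, as before.

Put $F=F_0\times_k\C\subset X\times\A^2$. Discard the components of $F$ contained in $\{T=0\}$, and intersect the others with $\{T=0\}$. This gives a closed subset $F'\subset X\times\A^1$ of dimension at most $d-1$. The same operation, applied to $F'$ and $\{x=0\}$, gives a closed subset $D\subset X$ of dimension at most $d-2$. Choose a singular $3$-cycle $z$ modulo $\ell$ with $\langle\alpha,z\rangle\neq0$, whose support $K$ misses $D$. By compactness, $K\times\{|x|=\varepsilon\}$ misses $F'$ for some $0<\varepsilon<1$. By compactness again, $K\times\{|x|=\varepsilon\}\times\{t\}$ misses $F$ for all small $t\neq0$. For $t=\lambda/n$ with $n$ large, take $\gamma$ and $\beta$ as in the proof of Theorem~\ref{main}. The cycle $z\times\gamma$ lies in $W_t(\C)$ and pairs nontrivially with $\alpha\cup\beta$, contradicting $(*_t)$.
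\end{proof}

Let us recall two cases where the hypothesis of (b) is met. If $CH_0(X)$ is supported on a curve, then $H^2(X,\mathcal O_X)=0$ \cite[Thm.~10.17]{Vo}, and this vanishing implies $\Br(X)\simeq H^3(X,\Z)_{tors}$ \cite[III, \S8]{Gr}. If $X$ is a surface, Poincar\'e duality shows that $H^3(X,\Z)_{tors}$ is dual to $H^2(X,\Z)_{tors}=\NS(X)_{tors}$. We thus recover \cite[Prop.~2.1 (c), (d) and Cor.~2.2]{CT}, the latter without its hypothesis on zero-cycles.

\begin{cor}
Let $X$ and $E$ be as in Proposition~\ref{hodge}. Assume either that $\Br(X)\neq0$ and $CH_0(X)$ is supported on a curve, or that $X$ is a surface with $\NS(X)_{tors}\neq0$. Then the integral Hodge conjecture fails in codimension $2$ on $X\times E$. \qed
\end{cor}

\begin{rema}
The idea of letting the elliptic curve degenerate is Gabber's \cite{G}. The proof in \cite{CT} quotes two of his results. The first is a family of $\ell$-isogenies degenerating to the Kummer cover of $\mathbb G_m$ \cite[Prop.~A.4]{G}. The second says that the parameters for which a class vanishes at the generic point of the geometric fibre form a countable union of closed sets \cite[Prop.~A.7]{G}. A residue is then computed on the degenerate fibre.

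The cycle $z\times\gamma$ is modelled on Leray's tube, the classical dual of a residue. Its advantage is that it is compact, so that avoiding a given divisor is an open condition on $t$. This makes the second result unnecessary, and no cohomology class is ever carried to the degenerate fibre. The first result is unnecessary because $(*_t)$ concerns all $\beta$ at once, so that no particular $\beta$ has to be put in a family. Comparing very general fibres through automorphisms of $\C$ is a standard device; see for instance \cite[Lemma~2.1]{Vi}.
\end{rema}

\begin{rema}
For an Enriques surface and a very general $E$, Proposition~\ref{hodge}\,(b) is due to Benoist and Ottem \cite{BO}, who degenerate a double cover built from the Legendre family. The loop $\gamma$ is the vanishing cycle of that family. Vanishing cycles were brought into this question by Shen \cite{Sh}, whose argument is the closest topological precedent for ours. He shows that, in odd dimension, they become homologous to zero on a resolution of any finite base change of a Lefschetz pencil, and he deduces non-algebraicity on products with an Enriques surface.

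Kok \cite{K} extended the specialization argument of \cite{CT} to higher codimension by means of Schreieder's refined unramified cohomology, including for products with a very general elliptic curve. The contribution of the present note is therefore the proof, rather than the statements. Arguments with valuations and residues, such as the recent one of Huryn and Newman \cite{HN}, also apply in positive characteristic and to certain curves with algebraic $j$-invariant. The argument given here does not.
\end{rema}

\end{document}
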